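\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\p}{\mathcal P}
\newcommand{\HA}{H_{b\A}}
\newcommand{\HB}{H_{b\B}}
\newcommand{\MA}{M_{b\A}}

\begin{document}

\title[Spectra of algebras of entire functions]{Spectra of algebras of entire functions and polynomial ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HA(E)$ be the algebra of entire functions of bounded type defined by a multiplicative sequence $\A$ of polynomial ideals. Under suitable hypotheses, Carando, Dimant and Muro showed that its spectrum is a Riemann domain over $E''$, on each component of which the Gelfand transforms belong to $\HA(E'')$. We give a short, self-contained proof, by writing the spectrum as the product of $E''$ with the fiber over the origin. The construction does not use their Arens regularity hypothesis. When that hypothesis holds, it yields their topology. We also shorten the proof of their Banach-Stone type theorem.
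\end{abstract}

\maketitle

\section*{Introduction}

Following the work of Aron, Cole and Gamelin \cite{ACG}, Aron, Galindo, Garc\'{\i}a and Maestre \cite{AGGM} proved that the spectrum of $H_b(E)$ is a Riemann domain over $E''$ when the Banach space $E$ is symmetrically regular. Dineen \cite[Section 6.3]{Din} showed that Gelfand transforms are of bounded type on each component. Carando, Dimant and Muro carried both results over to the algebra $\HA(E)$ of a multiplicative sequence $\A$ of polynomial ideals. Their main theorem \cite[Proposition 3.13 and Theorem 3.23]{CDM} says that, if $\A$ is $AB$-closed and regular at $E$, then the spectrum $\MA(E)$ is a Riemann domain whose components are copies of $E''$; and that, if $\A$ is also weakly differentiable, then every Gelfand transform belongs to $\HA(E'')$ on each of these copies. The purpose of this note is to give a simpler proof.

The proof in \cite{CDM} follows the classical scheme, which is also that of later extensions such as \cite{DS}; see \cite{Mur} for functions on open sets. One shows that translations by points of $E''$ are continuous endomorphisms of the algebra of entire functions. Regularity gives the group law $\tau_z\tau_w=\tau_{z+w}$. The group law is used to check that certain sets form the basis of a topology, that this topology is Hausdorff, and that its components are the orbits (for the group law and the topology, \cite{CDM} refers to \cite{Din}). Finally, the Gelfand transforms are handled by a theorem on convolution operators.

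Here only polynomials are translated. On them $\tau_z$ is the exponential of a derivation, so it is multiplicative and has inverse $\tau_{-z}$, on every Banach space. Our main observation is that \emph{this invertibility can replace the group law}. Together with a single inequality, it gives a bijection between $\MA(E)$ and $M_0\times E''$, where $M_0$ is the fiber over the origin. If $M_0$ is made discrete, this product is plainly a Riemann domain, so there are no topological axioms to verify, and the same inequality gives the type of the Gelfand transforms. The theorem thus holds without regularity (Theorem~\ref{main}). Regularity enters only at the end, in a few lines, to identify the product topology with the classical one. In the last section we also give a short proof of the Banach-Stone type theorem of \cite{CDM}.

Several ingredients are known, although we prove what we use. The description of the Aron-Berner extension by successive contractions goes back to \cite{AB,Zal}. The exponential series in Lemma~\ref{exp} is the Taylor series used in \cite{AGGM} to translate characters, and derivations of $H_b(E)$ are studied in \cite{Zag}. Exponentials of locally nilpotent derivations are a standard tool in algebra \cite{vdE}. The inequality in Proposition~\ref{T} is that of \cite[Theorem 3.18]{CDM}, applied to one homogeneous polynomial at a time. In the regular case, components are parametrized from the fiber over the origin in \cite{CMV}. Without regularity, the part of the spectrum of $H_b$ lying over $E$ was known to be a Riemann domain over $E$ \cite[Lemma 1.1]{CM}; we know of no earlier statement for the whole spectrum.

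\medskip
Background on polynomials and holomorphic functions can be found in \cite{Din}.

\section{Preliminaries}

All Banach spaces are complex, and $E$ is regarded as a subspace of $E''$. We write $\p^k(E)$ for the space of continuous $k$-homogeneous polynomials on $E$, and $\p(E)=\bigoplus_{k\ge0}\p^k(E)$. The symmetric $k$-linear form of $P\in\p^k(E)$ is $\check P$, and $P_{a^l}(x)=\check P(a^l,x^{k-l})$, where exponents indicate repeated arguments. The Arens extension of $\check P$ is the $k$-linear form on $E''$ given by
$$
\overline P(z_1,\dots,z_k)=\lim_{x_1\to z_1}\cdots\lim_{x_k\to z_k}\check P(x_1,\dots,x_k),
$$
where $x_i\in E$ tends to $z_i$ in the $w^*$-topology. Changing the order of the limits only permutes the variables of $\overline P$. By polarization, $\|\overline P\|=\|\check P\|\le e^k\|P\|$. The Aron-Berner extension of $P$ is $AB(P)(z)=\overline P(z,\dots,z)$, and $AB$ acts term by term on sums of homogeneous polynomials.

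A \textbf{Banach ideal} $\A_k$ of $k$-homogeneous polynomials assigns to each Banach space $X$ a subspace $\A_k(X)\subset\p^k(X)$ with a complete norm $\|\cdot\|_\A$, in such a way that $\|P\circ T\|_\A\le\|P\|_\A\|T\|^k$ for every bounded operator $T$ into $X$, and $t\mapsto t^k$ has norm one on $\mathbb C$. Here and below, a bound for the $\A$-norm of a polynomial includes the assertion that it lies in the ideal. The axioms give $\|P\|\le\|P\|_\A$, and $\A_1(X)=X'$ isometrically. We put $\A_0(X)=\mathbb C$.

The following notions are those of \cite{CDM}.

\begin{definition}
Let $\A=\{\A_k\}_k$ be a sequence of Banach ideals. In (i)--(iv), $X$ is any Banach space, $P\in\A_k(X)$, and $C,M,\alpha,K$ are constants independent of the degrees. The sequence $\A$ is
\begin{enumerate}
\item[(i)] \textbf{coherent} if $\|P_a\|_\A\le C\|a\|\|P\|_\A$ and $\|\gamma P\|_\A\le C\|\gamma\|\|P\|_\A$ for $a\in X$, $\gamma\in X'$;
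\item[(ii)] \textbf{multiplicative} if it is coherent and $\|PQ\|_\A\le M^{k+l}\|P\|_\A\|Q\|_\A$ for $Q\in\A_l(X)$;
\item[(iii)] \textbf{$AB$-closed} if $\|AB(P)\|_\A\le\alpha^k\|P\|_\A$;
\item[(iv)] \textbf{weakly differentiable} if it is coherent and
$$\|x\mapsto\lambda(P_{x^l})\|_\A\le K^k\|\lambda\|\|P\|_\A\qquad\text{for } l<k,\ \lambda\in\A_{k-l}(X)';$$
\item[(v)] \textbf{regular at $E$} if $\overline P$ is symmetric for all $k$ and all $P\in\A_k(E)$.
\end{enumerate}
\end{definition}

We take the constants to be at least $1$. The inequalities then hold trivially when one of the degrees involved is zero; in particular (iv) holds for $0\le l\le k$.

The space $\HA(E)$ consists of the entire functions $f=\sum_kP_k$, with $P_k\in\A_k(E)$, such that
$$
p_R^\A(f)=\sum_{k=0}^\infty R^k\|P_k\|_\A<\infty\qquad\text{for all }R>0.
$$
Being an intersection of weighted $\ell_1$-sums of Banach spaces, it is a Fr\'echet space. The evaluations $\delta_x$, $x\in E$, are continuous, and $\p_\A(E)=\bigoplus_k\A_k(E)$ is dense. If $\A$ is multiplicative, then $p_R^\A(fg)\le p_{MR}^\A(f)\,p_{MR}^\A(g)$, so $\HA(E)$ is an algebra with jointly continuous product. The sequence $\p=\{\p^k\}_k$ gives $H_b(E)$.

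The \textbf{spectrum} $\MA(E)$ is the set of continuous unital homomorphisms $\varphi:\HA(E)\to\mathbb C$. We write $\pi(\varphi)=\varphi|_{E'}\in E''$, and $\tilde f(\varphi)=\varphi(f)$ for the Gelfand transform. A \textbf{Riemann domain} over $E''$ is a Hausdorff space together with a local homeomorphism into $E''$.

\section{Translations of polynomials}

No ideals are involved in this section. For $z\in E''$, $P\in\p(E)$ and $x\in E$, let
$$
\tau_zP(x)=AB(P)(x+z),\qquad \partial_zP(x)=z\big(dP(x)\big).
$$
If $P\in\p^k(E)$, $k\ge1$, then $dP(x)=k\check P(x^{k-1},\cdot)$. Hence $\partial_zP\in\p^{k-1}(E)$, and its symmetric form is $k\lim_{x_k\to z}\check P(x_1,\dots,x_k)$. By iteration,
\begin{equation}\label{arens}
\partial_{z_1}\cdots\partial_{z_l}P(x)=\frac{k!}{(k-l)!}\,\overline P(x^{k-l},z_1,\dots,z_l),\qquad l\le k.
\end{equation}
The operator $\partial_z$ depends linearly on $z$, and it is a derivation of $\p(E)$ by the product rule for $d$. Since it lowers degrees, $e^{\partial_z}=\sum_n\partial_z^n/n!$ is a finite sum on each polynomial.

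\begin{lemma}\label{exp}
For every Banach space $E$ and every $z\in E''$ we have $\tau_z=e^{\partial_z}$. Consequently, $\tau_z$ is an algebra automorphism of $\p(E)$, with inverse $\tau_{-z}$.
\end{lemma}

\begin{proof}
By \eqref{arens} with $l=k$, we have $AB(P)(u)=(e^{\partial_u}P)(0)$ for all $u\in E''$ and $P\in\p(E)$. If $x\in E$, then $\partial_x$ commutes with $\partial_z$: both products send $P\in\p^k(E)$ to $y\mapsto k(k-1)\,z\big(\check P(y^{k-2},x,\cdot)\big)$, or to $0$ if $k<2$. Therefore
$$
AB(P)(x+z)=(e^{\partial_x}e^{\partial_z}P)(0)=(e^{\partial_z}P)(x).
$$
The exponential of a derivation is multiplicative by Leibniz's formula, and $e^{\partial_z}$ has inverse $e^{-\partial_z}=e^{\partial_{-z}}$.
\end{proof}

\section{The spectrum as a Riemann domain}

We first construct the functions that will turn out to be the Gelfand transforms on a component. The components will then be obtained by evaluating them.

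\begin{proposition}\label{T}
Let $\A$ be an $AB$-closed multiplicative sequence. Put $\B=\A$ if $\A$ is weakly differentiable, and $\B=\p$ otherwise. Then each $\tau_z$ maps $\p_\A(E)$ into itself and, for $\varphi\in\MA(E)$, the formula
$$
T_\varphi P(z)=\varphi(\tau_zP),\qquad P\in\p_\A(E),\ z\in E'',
$$
extends to a continuous unital homomorphism $T_\varphi:\HA(E)\to\HB(E'')$.
\end{proposition}

\begin{proof}
There is a constant $K$ such that, for $0\le l\le k$, $Q\in\A_k(E'')$ and $\lambda\in\A_{k-l}(E'')'$,
\begin{equation}\label{wd}
\|z\mapsto\lambda(Q_{z^l})\|_{\B}\le K^k\|\lambda\|\|Q\|_\A.
\end{equation}
In the weakly differentiable case this is the definition. Otherwise we take $K=C$, since by coherence the $l$-linear form $(z_1,\dots,z_l)\mapsto\lambda\big(u\mapsto\check Q(z_1,\dots,z_l,u^{k-l})\big)$ has norm at most $C^l\|\lambda\|\|Q\|_\A$.

Let $P\in\A_k(E)$ and $Q=AB(P)\in\A_k(E'')$. The binomial formula gives
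\begin{equation}\label{binomial}
\tau_zP=\sum_{l=0}^k\binom kl Q_{z^l}|_E,
\end{equation}
which lies in $\p_\A(E)$ by coherence and the ideal property. Choose $c,r>0$ with $|\varphi|\le c\,p_r^\A$. The functional $\lambda(S)=\varphi(S|_E)$ has norm at most $cr^{k-l}$ on $\A_{k-l}(E'')$. So, applying $\varphi$ to \eqref{binomial} and using \eqref{wd},
$$
p_R^\B(T_\varphi P)\le\sum_{l=0}^k\binom kl R^l\,K^k\,cr^{k-l}\,\alpha^k\|P\|_\A=c\,p^\A_{\alpha K(R+r)}(P).
$$
Adding over homogeneous parts, we get $p_R^\B\circ T_\varphi\le c\,p^\A_{\alpha K(R+r)}$ on the dense subalgebra $\p_\A(E)$. There $T_\varphi$ is a unital homomorphism by Lemma~\ref{exp}, and it extends by continuity.
\end{proof}

For $\varphi\in\MA(E)$ and $z\in E''$ we can now define
$$
\varphi^z=\delta_z\circ T_\varphi\in\MA(E).
$$
This is the only element of the spectrum that agrees with $\varphi\circ\tau_z$ on $\p_\A(E)$. The topology used in \cite{CDM}, for $\A$ regular at $E$, has as a basis the sets
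$$
V_{\varphi,\varepsilon}=\{\varphi^w:\ w\in E'',\ \|w\|<\varepsilon\},\qquad\varphi\in\MA(E),\ \varepsilon>0
$$
(see Remark~\ref{compare}(a) for the notation used there). Thus the next result contains the main theorem of that paper.

\begin{theorem}\label{main}
Let $\A$ be an $AB$-closed multiplicative sequence and $E$ any Banach space. Give $M_0=\pi^{-1}(0)$ the discrete topology.
\begin{enumerate}
\item[(a)] The map $\Theta:M_0\times E''\to\MA(E)$, $\Theta(\varphi,z)=\varphi^z$, is a bijection. With the topology that makes $\Theta$ a homeomorphism, $(\MA(E),\pi)$ is a Riemann domain over $E''$, and $\pi$ maps each connected component homeomorphically onto $E''$.
\item[(b)] For every $f\in\HA(E)$ and every component $S$, the function $\tilde f\circ(\pi|_S)^{-1}$ belongs to $H_b(E'')$. If $\A$ is weakly differentiable, it belongs to $\HA(E'')$.
\item[(c)] If $\A$ is regular at $E$, the sets $V_{\psi,\varepsilon}$ form a basis of this topology, and the component of any $\psi\in\MA(E)$ is $\{\psi^w:w\in E''\}$.
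\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $\tau_z\gamma=\gamma+z(\gamma)$ for $\gamma\in E'$, and $\tau_z\tau_{-z}$ is the identity. Hence, for all $\psi\in\MA(E)$,
$$
\pi(\psi^z)=\pi(\psi)+z,\qquad(\psi^z)^{-z}=\psi.
$$
It follows that $\psi\mapsto(\psi^{-\pi(\psi)},\pi(\psi))$ is the inverse of $\Theta$, and that $\pi\circ\Theta$ is the projection of $M_0\times E''$ onto $E''$. As $M_0$ is discrete, this is a Riemann domain with components $\{\varphi\}\times E''$.

(b) If $S=\Theta(\{\varphi\}\times E'')$, then $\tilde f\circ(\pi|_S)^{-1}=T_\varphi f$, and Proposition~\ref{T} applies.

(c) Each $\partial_z$ preserves $\p_\A(E)$, because $\partial_zP$ is a homogeneous part of $\tau_zP$ when $P$ is homogeneous. By regularity and \eqref{arens} with $l=2$, the operators $\partial_z$ and $\partial_w$ commute on $\p_\A(E)$. So $\tau_z\tau_w=\tau_{z+w}$ there, and $(\varphi^z)^w=\varphi^{z+w}$. Thus, if $\psi=\Theta(\varphi,z)$, the set $V_{\psi,\varepsilon}$ is the image under $\Theta$ of $\{\varphi\}\times\{u:\|u-z\|<\varepsilon\}$. Both assertions follow.
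\end{proof}

\begin{remark}\label{compare}
(a) In \cite{CDM} the character $\varphi^z$ appears as $\varphi\circ\tilde\tau_z$, where $\tilde\tau_zf=AB(f)(z+\cdot)|_E$. To see that they agree, let $f=\sum_kP_k\in\HA(E)$. By \eqref{binomial} and coherence, $p_R^\A(\tau_zP_k)\le\alpha^k(R+C\|z\|)^k\|P_k\|_\A$. So $\sum_k\tau_zP_k$ converges in $\HA(E)$, necessarily to its pointwise sum $\tilde\tau_zf$, and it remains to apply $\varphi$.

(b) Regularity is necessary for part (c) of the theorem (compare \cite{AGGM} for $H_b(E)$). Indeed, if $V_{\delta_0^z,1}$ is open, it contains $\delta_0^{z+w}$ for small $w$, and applying $\pi$ shows that $\delta_0^{z+w}=(\delta_0^z)^w$. At $Q\in\A_2(E)$ this equality reads $\partial_w\partial_zQ=\partial_z\partial_wQ$, which then holds for all $w$ by linearity. Take $Q=\partial_x^{k-2}P$, with $P\in\A_k(E)$ and $x\in E$. Since $\partial_x$ commutes with $\partial_z$ and $\partial_w$, we get $\partial_w\partial_zP(x)=\partial_z\partial_wP(x)$. So, if all the sets $V_{\psi,\varepsilon}$ are open, the derivations commute on $\p_\A(E)$, and $\A$ is regular at $E$ by \eqref{arens}.
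\end{remark}

\begin{example}
The sequence $\p$ is $AB$-closed and multiplicative. Hence, for every Banach space $E$, the spectrum of $H_b(E)$ is a Riemann domain over $E''$ on whose components the Gelfand transforms are entire of bounded type. This includes spaces such as $\ell_1$, which are not symmetrically regular.
\end{example}

\section{A Banach-Stone type theorem}

We finish with \cite[Theorem 4.2]{CDM}; the previous section is not needed here. The original proof, modeled on \cite{CGM}, constructs a biholomorphic map between the biduals and shows that its differential is $w^*$-continuous. We reach the duals directly, by the familiar argument that an isomorphism of algebras preserves cotangent spaces. The converse implication in (b) uses the usual construction \cite{CCG,LZ}.

\begin{lemma}\label{dense}
Let $\B$ be $AB$-closed, with finite type polynomials dense in $\B_k(E'')$. If there are bounded operators $U:E'\to F'$ and $V:F'\to E'$ with $UV=\mathrm{id}_{F'}$, then finite type polynomials are dense in $\B_k(F)$.
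\end{lemma}

\begin{proof}
Write $P\in\B_k(F)$ as $(AB(P)\circ V')\circ U'|_F$, and approximate $AB(P)\circ V'$ in $\B_k(E'')$ by finite type polynomials.
\end{proof}

\begin{theorem}
Let $\A$ and $\B$ be multiplicative sequences. Suppose that $\B$ is $AB$-closed and that finite type polynomials are dense in every $\B_k(E'')$.
\begin{enumerate}
\item[(a)] If finite type polynomials are dense in every $\A_k(E)$, and the topological algebras $\HA(E)$ and $\HB(F)$ are isomorphic, then $E'$ and $F'$ are isomorphic.
\item[(b)] The topological algebras $\HB(E)$ and $\HB(F)$ are isomorphic exactly when $E'$ and $F'$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By a \emph{derivation at} a character $\chi$ we mean a continuous linear map $\Delta$ into a Banach space such that $\Delta(fg)=\chi(f)\Delta g+\chi(g)\Delta f$. When finite type polynomials are dense, such a map is determined by its values on linear forms. An example is $d_0:\HB(F)\to F'$, $d_0g=dg(0)$, a derivation at $\delta_0$ that is the identity on $F'$.

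Let $\phi:\HA(E)\to\HB(F)$ be an isomorphism, $\chi=\delta_0\circ\phi$ and $a=\pi(\chi)$. For $P\in\p_\A(E)$ put $\Delta P=d(\tau_aP)(0)$. If $P$ is $k$-homogeneous, $k\ge1$, then $\Delta P=k\overline P(\cdot,a^{k-1})|_E$ has norm at most $ke^k\|a\|^{k-1}\|P\|_\A$. So $\Delta$ extends to a continuous map $\HA(E)\to E'$, which is the identity on $E'$. Since $\tau_a$ is multiplicative, $\chi(P)=\tau_aP(0)$ for $P$ of finite type. By the product rule and density, $\Delta$ is a derivation at $\chi$.

Let $U=d_0\phi|_{E'}$ and $V=\Delta\phi^{-1}|_{F'}$. The maps $U\Delta$ and $d_0\phi$ are derivations at $\chi$ that agree on $E'$. Hence they are equal, and $UV=\mathrm{id}_{F'}$. By Lemma~\ref{dense}, finite type polynomials are dense in $\HB(F)$. So $Vd_0$ and $\Delta\phi^{-1}$, which are derivations at $\delta_0$ that agree on $F'$, are equal as well. This gives $VU=\mathrm{id}_{E'}$.

(b) Lemma~\ref{dense} with $F=E$ shows that finite type polynomials are dense in every $\B_k(E)$, so (a) gives one implication. Conversely, let $U:E'\to F'$ be an isomorphism. The map $P\mapsto AB(P)\circ U'|_F$ sends $\B_k(E)$ to $\B_k(F)$ with norm at most $(\alpha\|U\|)^k$, and it is multiplicative because $AB(P)(z)=\tau_zP(0)$. It therefore extends to a continuous homomorphism $\HB(E)\to\HB(F)$, equal to $U$ on $E'$. The homomorphism obtained in the same way from $U^{-1}$ is its inverse, since by Lemma~\ref{dense} finite type polynomials are dense in both algebras.
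\end{proof}

\end{document}
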